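\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\tr}{\operatorname{tr}}

\title{Baxter's Q-operator for XXX spin chains\\ on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Q-operator in closed form for rational spin chains whose sites carry scalar holomorphic modules of an arbitrary Hermitian Lie algebra, including $e_{6(-14)}$ and $e_{7(-25)}$. The formula allows unequal spins and inhomogeneities and needs neither a twist nor an infinite trace. We prove commutativity and a Baxter equation. For the homogeneous chain we compute the eigenvalues on Bethe vectors and obtain the local Hamiltonian and a higher rank version of Lipatov's duality from the Q-operator.
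\end{abstract}

\tableofcontents

\section{Introduction}

Baxter's method~\cite{B} reduces the spectral problem of an integrable chain to a difference equation for commuting operators $Q(\lambda)$. For the homogeneous XXX chain in the discrete series of $SL(2)$, Derkachov~\cite{D}, following Pasquier and Gaudin~\cite{PG}, found these operators explicitly. Their kernel is
\begin{equation}\label{old}
\prod_{k=1}^n(1-x_{k-1}z_k)^{-s-\lambda}(1-x_kz_k)^{-s+\lambda}.
\end{equation}
The values near $\lambda=\pm s$ give the Hamiltonian, and the limit $\lambda\to\infty$ gives Lipatov's duality~\cite{L}.

This kernel was later explained by the factorization of the $R$-operator~\cite{D2,DM}. Q-operators of type $A$ were constructed in~\cite{DM2,FLMS}, and their matrix elements for noncompact chains were evaluated in~\cite{FMM}. For other types there are the prefundamental transfer matrices of quantum affine algebras~\cite{FH} and the oscillator constructions~\cite{FKT,CGY}. They define $Q$ by a twisted trace over an infinite-dimensional space. Formulas as simple as~(\ref{old}) are available for $su(1,q)$, as rational limits of the stochastic transfer matrices of~\cite{KMMO}; see also~\cite{CFG}. A factorized $R$-operator for the principal series of the conformal group was found in~\cite{CDI}. We know of no analogue of~(\ref{old}) for holomorphic modules on a general domain of higher rank.

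Here we prove that~(\ref{old}) defines the Q-operator on \emph{every} irreducible bounded symmetric domain, once $1-xz$ is replaced by the generic norm $h(x,z)$. This covers the conformal algebras $so(2,d)$, the series $su(r,q)$, $sp(2r,\mathbb R)$, $so^*(2q)$ and both exceptional algebras, with one proof for all of them. We also obtain a finite formula for unequal sites. The main step is to split the module at each site in two by a Yangian intertwiner, which the Faraut--Kor\'anyi expansion makes explicit.

Section 2 describes the chain and its $R$-operator. Section 3 contains the construction of $Q$, its commutativity, the Baxter equation and the eigenvalues. The Hamiltonian is treated in Section 4 and the duality in Section 5. Section 6 lists what remains open. A determinant identity for the transfer matrices is proved in the Appendix.

\section{XXX spin chain of Hermitian type}

\subsection{Representations}

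Let $\g$ be a complex simple Lie algebra. Fix a simple root that enters the highest root with coefficient one, and let $\omega$ be its fundamental weight. Long roots have square length $2$. Then $\g=\p^-\oplus\mathfrak k\oplus\p^+$, where $(\omega,\beta)=\pm1$ for the roots of $\p^\pm$ and $(\omega,\beta)=0$ for the roots of $\mathfrak k$. Put $V=\p^+$, $V^*=\p^-$ and $d=\dim V$. Let $N$ be the size of the Weyl orbit $W\omega$, $r$ the rank of the domain, and $\kappa$ half of its characteristic multiplicity:
\[
\begin{array}{l|l|c|c|c}
\text{real form}&V&r&\kappa&N\\ \hline
su(r,q),\ r\le q& r\times q\text{ matrices}&r&1&\binom{r+q}{r}\\
sp(2r,\mathbb R)&\text{symmetric }r\times r&r&1/2&2^r\\
so^*(2q)&\text{skew }q\times q&[q/2]&2&2^{q-1}\\
so(2,d),\ d\ge3&\mathbb C^d&2&d/2-1&2[d/2]+2\\
e_{6(-14)}&\mathbb C^{16}&2&3&27\\
e_{7(-25)}&\mathbb C^{27}&3&4&56
\end{array}
\]

The module $M_\nu$ is the space of polynomials in $x\in V$. The constant $1$ has highest weight $-\nu\omega$. The generators are first order differential operators whose zero order terms are proportional to $\nu$. The algebra $\p^+$ acts by translations, and $z\in\p^-$ acts by
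\[
\pi_\nu(z)=\xi_z+\nu\langle x,z\rangle ,
\]
where $\xi_z$ is a quadratic vector field. For $sl(2)$ this is $x^2\partial+2sx$ with $\nu=2s$.

We use the following results from~\cite{FK1,FK2}. The polynomials form a sum of inequivalent irreducible $\mathfrak k$-modules $\cP_m$, labelled by partitions $m=(m_1\ge\dots\ge m_r\ge0)$ of the degree. Write $e^{\langle x,z\rangle}=\sum_mK_m(x,z)$ with $K_m(\cdot,z)\in\cP_m$. The Faraut--Kor\'anyi formula is
\begin{equation}\label{FK}
e^{\pi_\nu(z)}\,1=h(x,z)^{-\nu}=\sum_m(\nu)_mK_m(x,z),\qquad
(\nu)_m=\prod_{j=1}^r\bigl(\nu-(j-1)\kappa\bigr)_{m_j}.
\end{equation}
The polynomial $h$ is the generic norm. For rectangular and symmetric matrices it is $\det(1-xz^t)$.

Call $\nu$ \emph{regular} if $(\nu)_m\ne0$ for all $m$. Then $\nu+1$ is regular too. By~(\ref{FK}), for regular $\nu$ the module $M_\nu$ is freely generated from $1$ by $\p^-$, so it is a generalized Verma module. For $\nu=-p$, $p=0,1,\dots$, the vector $1$ generates the finite-dimensional module $F_p$ of highest weight $p\omega$. It contains all polynomials of degree at most $p$.

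For $\nu>(r-1)\kappa$ the module $M_\nu$ is unitary, with reproducing kernel $h(x,\bar z)^{-\nu}$, and $\p^-$ is adjoint to $\p^+$. This range contains the scalar holomorphic discrete series.

\subsection{Yangian action and the $R$-operator}

The Yangian $Y$ is generated by $X\in\g$ and $J(X)$, with
\[
\Delta J(X)=J(X)\otimes1+1\otimes J(X)+\tfrac12[X\otimes1,\Omega],
\]
where $\Omega$ is the Casimir tensor. We need three facts due to Drinfeld~\cite{Dr}. For the first see also~\cite[\S12.1]{CP} and~\cite[Appendix B]{CGY}, and for the others see~\cite{GTW}.
\begin{itemize}
\item For every $c$, the rule $J(X)=cX$ makes $F_p$ a $Y$-module.
\item There is a series $\cR(\tau)\in1+\tau^{-1}(Y\otimes Y)[[\tau^{-1}]]$ that intertwines $\Delta$ with $\Delta^{\rm op}$ after the shift $J(X)\to J(X)+\tau X$ in the first factor. It satisfies $(\Delta\otimes1)\cR=\cR_{13}\cR_{23}$ and $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$.
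\item On a pair of irreducible finite-dimensional modules, $\cR$ is a scalar series times a rational function. Hence $F_p\otimes F_{p'}\simeq F_{p'}\otimes F_p$ for generic $c-c'$.
\end{itemize}
Apply a defining relation of $Y$, with $J(X)=cX$, to a fixed element of $M_\nu$. The result is polynomial in $\nu$ and vanishes at all large negative integers. So $M_\nu$ is a $Y$-module for all $\nu$ and $c$. We denote it by $M(u,v)$, where
\[
\nu=u-v,\qquad c=-(u+v)/2 .
\]

The construction rests on two maps,
\begin{equation}\label{ds}
\delta:\ M(u,\lambda)\otimes M(\lambda,v)\to M(u,v),\qquad
\sigma:\ M(u,v)\to M(\lambda,v)\otimes M(u,\lambda).
\end{equation}
The first is multiplication of polynomials. The second is defined for regular $u-v$ as the $\g$-map with $\sigma1=1\otimes1$. By~(\ref{FK}),
\begin{equation}\label{sker}
\sigma:\ h(x,z)^{v-u}\mapsto h(x',z)^{v-\lambda}\,h(x'',z)^{\lambda-u}.
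\end{equation}
Expand $f(x+y)=\sum_mf_m(x;y)$ with $f_m(x;\cdot)\in\cP_m$. Put $x''=0$ or $x'=0$ in~(\ref{sker}), and then use translation invariance. This gives
\begin{equation}\label{split}
(\sigma f)(x',x'')=\sum_m\frac{(\lambda-v)_m}{(u-v)_m}f_m(x'';x'-x'')
=\sum_m\frac{(u-\lambda)_m}{(u-v)_m}f_m(x';x''-x').
\end{equation}

\emph{Both maps~(\ref{ds}) commute with $Y$.} To see this, let $e,e'$ be highest vectors of weights $-\nu\omega,-\nu'\omega$. We claim that
\begin{equation}\label{key}
\bigl([X\otimes1,\Omega]+\nu'X\otimes1-\nu\,1\otimes X\bigr)\,e\otimes e'=0 .
\end{equation}
For $X\in\mathfrak k\oplus\p^+$ this is immediate, since $X$ acts on $e,e'$ by scalars proportional to $\nu,\nu'$. Let $X\in\p^-$ have root $-\beta$. In $\Omega(Xe\otimes e')$ only the Cartan part of $\Omega$ and the root $\beta$ contribute. Since $(\omega,\beta)=1$,
\[
\Omega(Xe\otimes e')=\bigl(\nu\nu'(\omega,\omega)+\nu'\bigr)Xe\otimes e'-\nu\,e\otimes Xe' .
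\]
Together with $\Omega\,e\otimes e'=\nu\nu'(\omega,\omega)\,e\otimes e'$ this proves~(\ref{key}).

The operators in~(\ref{key}) transform in the adjoint representation, so they annihilate the whole $\g$-module generated by $e\otimes e'$. On that module
\[
\Delta J(X)=(c-\nu'/2)\,X\otimes1+(c'+\nu/2)\,1\otimes X .
\]
For $M(\lambda,v)\otimes M(u,\lambda)$ both coefficients equal $-(u+v)/2$, which proves the claim for $\sigma$.

The contragredient of $M_\nu$ is generated by its highest vector $f\mapsto f(0)$. So the image of the transpose of $\delta$ is the module generated by $e\otimes e'$. Transposition reverses the sign of the commutator in~(\ref{key}), and therefore
\[
\delta\,\Delta J(X)=\delta\bigl[(c+\nu'/2)\,X\otimes1+(c'-\nu/2)\,1\otimes X\bigr].
\]
For $M(u,\lambda)\otimes M(\lambda,v)$ both coefficients again equal $-(u+v)/2$. This proves the claim for $\delta$.

Now define an operator $G_{k|j}(a,b)$. It expands a polynomial in $x_k-x_j$, with all variables other than $x_k$ fixed, and multiplies the $\cP_m$-component by $(a)_m/(b)_m$. Splitting one factor of a tensor product and multiplying the adjacent half into the other factor gives two $Y$-maps:
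\begin{align}
G_{1|2}(\lambda-v,u-v)&:\ M(u,v)\otimes M(\lambda,\mu)\to M(\lambda,v)\otimes M(u,\mu),\label{ex1}\\
G_{2|1}(\lambda-v,\lambda-\mu)&:\ M(u,v)\otimes M(\lambda,\mu)\to M(u,\mu)\otimes M(\lambda,v).\label{ex2}
\end{align}
Composing them, we obtain
\begin{equation}\label{R}
R(u,v|\lambda,\mu)=G_{2|1}(u-v,u-\mu)\,G_{1|2}(\lambda-v,u-v),
\end{equation}
which maps $M(u,v)\otimes M(\lambda,\mu)$ to $M(\lambda,\mu)\otimes M(u,v)$. For $sl(2)$ this is the factorization of~\cite{D2}. Spectral decompositions of finite-dimensional $R$-matrices of this kind go back to~\cite{M}.

The universal series, followed by the permutation of the factors, equals $R(u,v|\lambda+\tau,\mu+\tau)$ up to a scalar series. Indeed, $R$ depends only on differences of the labels, so the two operators intertwine the same modules. In the source module $J(X)$ acts as $\tau X\otimes1+O(1)$. For regular $u-v$ and $\lambda-\mu$, the operators $X\otimes1$ and $1\otimes X$ with $X\in\p^-$ generate degree $l+1$ from degree $l$. The same then holds for $\Delta(X)$ and $\tau^{-1}\Delta J(X)$ over Laurent series in $\tau^{-1}$. Thus an intertwiner is determined by its value on $1\otimes1$. All coefficients are polynomial in $\lambda,\mu$, so regularity of $\lambda-\mu$ can be dropped. In particular, $R$ preserves the auxiliary submodule $F_p$ when $\mu-\lambda=p$.

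\subsection{Transfer matrices}

The quantum space is
\[
\cH=M(u_1,v_1)\otimes\dots\otimes M(u_n,v_n).
\]
\emph{We assume throughout that all $\nu_k=u_k-v_k$ and all $u_k-v_1$ are regular.} The twist $\gamma$ is an element of the Cartan torus, and $\gamma=1$ is allowed. It multiplies a vector of weight $-\nu\omega-\beta$ by $\gamma^{-\beta}$. This is a linear substitution, which we write as $f(x)\to f(\gamma x)$.

The monodromy operator
\[
\mathbb T(\lambda,\mu):\ \cH\otimes M(\lambda,\mu)\to M(\lambda,\mu)\otimes\cH
\]
is the product of the $n$ operators $R(u_k,v_k|\lambda,\mu)$. For $\mu-\lambda=p\ge0$, let $t(\lambda,\mu)$ be the trace of $\gamma\mathbb T$ over $F_p$. Put $t(\lambda,\lambda-1)=0$. Let $t_+(\lambda,\mu)$ be the trace over all of $M(\lambda,\mu)$, understood as a formal series in $\gamma$. These operators preserve the degree. On each degree they are rational in the labels (coefficientwise for $t_+$), with poles only where some $u_k-\mu$ is not regular.

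For any finite-dimensional $Y$-module $F$ there is also the universal transfer matrix
\[
\bt_F=(1\otimes\tr_F)\bigl((1\otimes\gamma)\cR(\tau)\bigr)\in Y[[\tau^{-1}]].
\]
We write $\bt(\lambda,\mu)$ for $F=F_p\subset M(\lambda,\mu)$ and $\bt_+(\lambda,\mu)$ for $F=M(\lambda,\mu)$. On $\cH$ we have
\begin{equation}\label{univ}
\bt(\lambda,\mu)=\varrho(\lambda,\mu)\,t(\lambda+\tau,\mu+\tau),\qquad
\bt_+(\lambda,\mu)=\varrho(\lambda,\mu)\,t_+(\lambda+\tau,\mu+\tau),
\end{equation}
where the invertible scalar series $\varrho$ is the eigenvalue of $\cR$ on $1\otimes1$.

\section{Baxter's Q-operator}

Expand $\Psi(x+y)=\sum\Psi_{m^1\dots m^n}(x;y)$, where the $k$-th partition refers to $y_k$. Our main result is the formula
\begin{gather}
Q(\lambda)=U\,Q_0(\lambda),\qquad
U=G_{2|1}(\nu_2,u_2-v_1)\cdots G_{n|n-1}(\nu_n,u_n-v_1),\label{Q}\\
Q_0(\lambda)\Psi=\sum_{m^1,\dots,m^n}\ \prod_{k=1}^n\frac{(\lambda-v_k)_{m^k}}{(\nu_k)_{m^k}}\;
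\Psi_{m^1\dots m^n}(x_1,\dots,x_n;\,x_0-x_1,\dots,x_{n-1}-x_n),\label{Q0}
\end{gather}
where $x_0=\gamma x_n$. The sum is finite. On polynomials of degree $l$ the operator $Q(\lambda)$ is a polynomial in $\lambda$ of degree at most $l$. We shall prove that it has the following properties.
\begin{itemize}
\item It commutes with $Q(\lambda')$ and with every transfer matrix $\bt_F$. For $\gamma=1$ it commutes with $\g$.
\item It satisfies $Q(v_1)=1$ and $t_+(\lambda,\mu)=Q(\lambda)\,t_+(v_1,\mu)$.
\item It obeys the Baxter equation
\begin{equation}\label{Bax}
\det\bigl[\,Q(\lambda+i),\ t(\lambda+i,\lambda+N-1),\ \dots,\ t(\lambda+i,\lambda+2N-2)\,\bigr]_{i=0}^{N}=0 ,
\end{equation}
which has order exactly $N$ for generic $\gamma$.
\end{itemize}
The second property identifies $Q$, up to normalization, with the Q-operator defined through factorization of infinite traces in~\cite{DM,FZ,FKT}. For $sl(2)$, formula~(\ref{Q}) is a rearrangement of the factorized expressions of~\cite{D2,DM}.

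\subsection{Construction}

Number the tensor factors of the monodromy by $0,\dots,n$. It takes $\Psi(x_0,\dots,x_{n-1})f(x_n)$ to a polynomial whose auxiliary variable is $x_0$. The operators $G_{k-1|k}$ and $G_{k+1|k}$ commute, because they act on different variables about the same centre. Operators with disjoint pairs of indices also commute. Therefore
\[
\mathbb T(\lambda,\mu)=\prod_{k=1}^nG_{k|k-1}(\nu_k,u_k-\mu)\ \prod_{k=1}^nG_{k-1|k}(\lambda-v_k,\nu_k),
\]
with $k$ increasing from left to right in both products.

The second product gives $f(x_n)\Psi^\sigma(x_0,\dots,x_n)$. Here $\Psi^\sigma$ is obtained by splitting the $k$-th argument of $\Psi$ into $(x_{k-1},x_k)$ according to~(\ref{split}). It is the right side of~(\ref{Q0}) with $x_0$ left free.

Now take $\mu=v_1$. The first factor of the first product becomes $1$, and the remaining factors form $U$, which does not involve $x_0$. The operator $f\mapsto f(x_n)\Psi^\sigma(\gamma x_0,x_1,\dots,x_n)$ has trace $\Psi^\sigma(\gamma x_n,x_1,\dots,x_n)$ over the auxiliary space. Hence
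\begin{equation}\label{Qt}
t_+(\lambda,v_1)=Q(\lambda),\qquad t(v_1-p,v_1)=Q(v_1-p),\quad p=0,1,\dots
\end{equation}
The second equality holds because, for $\lambda=v_1-p$, the image of $\sigma$ at the first site lies in $F_p\otimes M(u_1,\lambda)$.

The two forms of~(\ref{split}) show that $R(u,v|\lambda,\lambda)\,f\otimes1=1\otimes f$. So $t(\lambda,\lambda)=1$ and $Q(v_1)=1$.

\subsection{Invariance and commutativity}

Formula~(\ref{Q}) is a composition of four maps:
\begin{enumerate}
\item split every site by $\sigma$;
\item move the first of the $2n$ factors to the end, and apply $\gamma$ to it;
\item multiply adjacent pairs by $\delta$, which gives $\bigotimes_kM(u_k,v_{k+1})$ with $v_{n+1}=v_1$;
\item return to $\cH$ by $U$, which is a product of maps~(\ref{ex2}).
\end{enumerate}
The first, third and fourth maps commute with $Y$, and hence with $\bt_F$. For the second, denote the moving factor by $1$ and the rest by $2$. Cyclicity of the trace and $[\cR,\gamma\otimes\gamma]=0$ give
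\[
\tr_F(\gamma_F\cR_{2F}\cR_{1F})=\tr_F(\cR_{1F}\gamma_F\cR_{2F})
=\gamma_1\,\tr_F(\gamma_F\cR_{1F}\cR_{2F})\,\gamma_1^{-1}.
\]
So this map also intertwines $\bt_F$, and $[Q(\lambda),\bt_F]=0$. For $\gamma=1$ all four maps commute with $\g$.

By~(\ref{univ}) and rationality, $Q(\lambda)$ commutes with every $t(\lambda',\mu)$. By~(\ref{Qt}) it commutes with $Q(v_1-p)$ for all $p$. Since $Q$ is polynomial on each degree, $[Q(\lambda),Q(\lambda')]=0$.

\subsection{Factorization and the Baxter equation}

For generic labels the map~(\ref{ex1}) is an isomorphism
\[
M(\lambda,\mu)\otimes M(\lambda',\mu')\simeq M(\lambda',\mu)\otimes M(\lambda,\mu')
\]
that commutes with $\gamma$. Taking traces and using $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$, we get
\begin{equation}\label{exch}
\bt_+(\lambda',\mu')\,\bt_+(\lambda,\mu)=\bt_+(\lambda,\mu')\,\bt_+(\lambda',\mu).
\end{equation}
The coefficients are polynomial in the labels, so~(\ref{exch}) holds for all labels. Its constant term in $\gamma$, applied to $1\in\cH$, is the same relation for $\varrho$. Therefore $t_+$ satisfies~(\ref{exch}) as well. Putting $\lambda'=\mu'=v_1$ gives $t_+(\lambda,\mu)=Q(\lambda)t_+(v_1,\mu)$.

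In the Appendix we deduce from~(\ref{exch}) that
\begin{equation}\label{det}
\det\bigl[t(\lambda+i_a,\lambda+j_b)\bigr]_{a,b=0}^N=0
\end{equation}
for all integers $i_a,j_b$ with $j_b-i_a\ge-1$.

Take $i_a=a$, take $j_b=N-2+b$ for $b\ge1$, and let $j_0\ge2N$. Evaluate~(\ref{det}) at $\lambda=v_1-j_0$. No pole occurs, since the numbers $u_k-v_1+j_0-j_b$ are regular. By~(\ref{Qt}) the first column becomes $Q(\lambda+a)$. Thus~(\ref{Bax}) holds at infinitely many points. It is rational in $\lambda$ on each degree, so it holds identically.

We next check that the equation is not empty. For $\varpi=w\omega$ put
\begin{equation}\label{chi}
q_\varpi=\gamma^{\varpi-\omega},\qquad \chi_\varpi=\prod_\beta(1-\gamma^{-w\beta})^{-1},
\end{equation}
where $\beta$ runs over the roots of $\p^+$. As $\lambda\to\infty$, the operator $t(\lambda+i,\lambda+j)$ tends to the normalized character $\sum_\varpi\chi_\varpi q_\varpi^{\,j-i}$ of $F_{j-i}$; see~(\ref{weyl}). The cofactors of $Q(\lambda)$ and $Q(\lambda+N)$ therefore tend to a monomial in the $q_\varpi$ times $\prod\chi_\varpi$ times two Vandermonde determinants. They are invertible as rational functions on each degree whenever $\gamma$ is regular and the $q_\varpi$ are distinct.

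For other twists, including $\gamma=1$, equation~(\ref{Bax}) remains true, but its cofactors may vanish on some joint eigenvectors. On such a vector choose a minor of the form~(\ref{det}) of the largest size for which the eigenvalue is not identically zero. Border it with one more row and with the column of $Q$'s. The argument above shows that the bordered determinant vanishes. This is a nontrivial equation with at most $N+1$ terms.

For $sl(2)$ we have $N=2$, and~(\ref{Bax}) reads
\[
Q(\lambda)-t(\lambda,\lambda+1)Q(\lambda+1)
+\bigl[t(\lambda,\lambda+1)t(\lambda+1,\lambda+2)-t(\lambda,\lambda+2)\bigr]Q(\lambda+2)=0 .
\]
The bracket is the quantum determinant, so this is the usual three-term equation.

\subsection{Q-operator for the homogeneous chain}

From now on $u_k=s$ and $v_k=-s$, with $2s$ regular. Then $U=1$, and~(\ref{sker}) gives
\begin{equation}\label{kernel}
Q(\lambda)\prod_{k=1}^nh(x_k,z_k)^{-2s}=\prod_{k=1}^nh(x_{k-1},z_k)^{-s-\lambda}\,h(x_k,z_k)^{-s+\lambda}.
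\end{equation}
In the unitary range, the right side is the integral kernel of $Q$ with respect to the invariant scalar product. This is the announced extension of~(\ref{old}).

There is also a real integral representation for domains of tube type, that is, for $su(r,r)$, $sp(2r,\mathbb R)$, $so^*(4r)$, $so(2,d)$ and $e_{7(-25)}$. In these cases $V$ is the complexification of a Euclidean Jordan algebra with determinant $\det$. Write $x<y$ if $y-x$ lies in its positive cone, and put $\Gamma_V(a)=(2\pi)^{(d-r)/2}\prod_j\Gamma(a-(j-1)\kappa)$. For $f\in\cP_m$ and $\operatorname{Re}a,\operatorname{Re}b>(r-1)\kappa$, the beta integral~\cite[Theorem VII.1.7]{FK2} gives
\[
\int_{0<t<y}f(t)\det(t)^{b-\frac dr}\det(y-t)^{a-\frac dr}dt
=\frac{\Gamma_V(a)\Gamma_V(b)}{\Gamma_V(a+b)}\frac{(b)_m}{(a+b)_m}\det(y)^{a+b-\frac dr}f(y).
\]
Compare this with the second form of~(\ref{split}). For $x_0<x_1<\dots<x_n$ and $\operatorname{Re}(s\pm\lambda)>(r-1)\kappa$ we obtain
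\begin{multline}\label{trep}
Q(\lambda)\Psi=\prod_{k=1}^n\frac{\Gamma_V(2s)\det(x_k-x_{k-1})^{\frac dr-2s}}{\Gamma_V(s+\lambda)\Gamma_V(s-\lambda)}\\
\times\int_{x_{k-1}<t_k<x_k}dt_k\,\det(t_k-x_{k-1})^{s-\lambda-\frac dr}\det(x_k-t_k)^{s+\lambda-\frac dr}\ \Psi(t_1,\dots,t_n).
\end{multline}
The result is a polynomial in $x_0,\dots,x_n$, in which one then puts $x_0=\gamma x_n$. For $so(2,d)$, the point $t_k$ runs over the causal diamond between $x_{k-1}$ and $x_k$.

\subsection{Eigenvalues on Bethe vectors}

We now show that on Bethe vectors the zeros of $Q$ are the Bethe roots. The method is that of Povolotsky~\cite{Po}, who reduced a scalar model to a binomial formula in a quadratic algebra. We need such a formula for the Jordan triple $V$.

Let $\Pi$ be the permutation on $V^*\otimes V^*$. Let $\Theta$ be the operator equal to $1$ on $\cP_{(2)}$, to $-\kappa$ on $\cP_{(1,1)}$, and to $0$ on skew tensors. The second order terms of~(\ref{FK}) say that $\xi_z\langle x,z'\rangle$ is the quadratic polynomial $\Theta(z\otimes z')$.

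Take distinct numbers $\lambda_1,\dots,\lambda_l\ne\pm s$, and put $\zeta_j=(\lambda_j+s)/(\lambda_j-s)$. The Bethe equations are conditions on linear forms $\varphi_{j_1\dots j_l}$ on $(V^*)^{\otimes l}$, one form for each ordering of $1,\dots,l$:
\begin{gather}
\varphi_{\dots j'j\dots}\bigl((\lambda_j-\lambda_{j'})\Pi-\Theta\bigr)=\varphi_{\dots jj'\dots}\bigl(\lambda_j-\lambda_{j'}+\Theta\bigr),\label{B1}\\
\varphi_{j_1\dots j_l}(z_1\otimes\dots\otimes z_l)=\zeta_{j_1}^n\,\varphi_{j_2\dots j_lj_1}(z_2\otimes\dots\otimes z_l\otimes z_1\gamma).\label{B2}
\end{gather}
In~(\ref{B1}) the operators act in the positions of $j,j'$, and in~(\ref{B2}) $\langle x,z\gamma\rangle=\langle\gamma x,z\rangle$. The two-body scattering matrix is thus $(\lambda+\Theta)/(\lambda-\Theta)$. For $sl(2)$ and $\gamma=1$ one recovers $\zeta_j^n=\prod_{i\ne j}(\lambda_j-\lambda_i-1)/(\lambda_j-\lambda_i+1)$.

On words in noncommuting letters $A_k(z)$, linear in $z$, define
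\[
\varphi\bigl(A_{k_1}(z_1)\cdots A_{k_l}(z_l)\bigr)=\sum_{j_1,\dots,j_l}\varphi_{j_1\dots j_l}(z_1\otimes\dots\otimes z_l)\,\zeta_{j_1}^{k_1}\cdots\zeta_{j_l}^{k_l},
\]
where the sum is over all orderings. The Bethe covector on polynomials of degree $l$ is
\[
\Phi\bigl(f_1(x_1)\cdots f_n(x_n)\bigr)=\varphi\bigl(f_1(A_1)\cdots f_n(A_n)\bigr).
\]
\emph{We claim that, for every solution of~(\ref{B1}) and~(\ref{B2}),}
\begin{equation}\label{eig}
\Phi\circ Q(\lambda)=\prod_{j=1}^l\frac{\lambda-\lambda_j}{-s-\lambda_j}\ \Phi .
\end{equation}

Write $A=A_{k-1}$, $B=A_k$, $D=A-B$ and $\nu=2s$. First, $\varphi$ respects the relations
\begin{equation}\label{alg}
[A(z),A(z')]=[B(z),B(z')]=0,\qquad [B(z),A(z')]=\nu^{-1}\Theta(z\otimes z')(D).
\end{equation}
To check this, pair the orderings that differ in the two positions concerned. The skew part of~(\ref{B1}) is $(\varphi_{jj'}+\varphi_{j'j})(1-\Pi)=0$. It gives the first two relations, so $\Phi$ is well defined. With this identity, a pair contributes to the third relation a multiple of
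\[
(\zeta_j-\zeta_{j'})(\varphi_{jj'}-\varphi_{j'j}\Pi)-\nu^{-1}(1-\zeta_j)(1-\zeta_{j'})(\varphi_{jj'}+\varphi_{j'j})\Theta .
\]
This vanishes by~(\ref{B1}), because $\nu(\zeta_j-\zeta_{j'})=-(\lambda_j-\lambda_{j'})(1-\zeta_j)(1-\zeta_{j'})$.

Next we derive the binomial formula. The last commutator in~(\ref{alg}) is symmetric in $z,z'$, so the $D(z)$ commute. The commutator with $\nu B(z)$ acts on polynomials in $D$ as the vector field $\xi_z$. Consequently $e^{\nu B(z)+aD(z)}e^{-\nu B(z)}$ is a series in $D$ alone. It is the same series as $e^{\pi_a(z)}e^{-\xi_z}$ in the variable $x$, which we find by applying the latter operator to $1$. By~(\ref{FK}),
\begin{equation}\label{exp}
e^{aA(z)+(\nu-a)B(z)}=h(D,z)^{-a}\,e^{\nu B(z)} .
\end{equation}
Let colons mean that every $A$ is placed to the left of every $B$. For $a=\nu$, formula~(\ref{exp}) says that ${:}K_m(\nu A-\nu B,z){:}=(\nu)_mK_m(D,z)$. Now take $a=s+\lambda$ and $f=e^{\nu\langle x,z\rangle}$. The first form of~(\ref{split}) gives
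\[
{:}(\sigma f)(A,B){:}=\sum_m(a)_mK_m(D,z)\,e^{\nu B(z)}=e^{aA(z)+(\nu-a)B(z)} .
\]
Expanding in $z$, we obtain for every polynomial $f$
\begin{equation}\label{binom}
{:}(\sigma f)(A_{k-1},A_k){:}=f(C_k),\qquad C_k=\frac{(s+\lambda)A_{k-1}+(s-\lambda)A_k}{2s}.
\end{equation}

Finally, $Q(\lambda)$ takes $\prod f_k(x_k)$ to $\prod(\sigma f_k)(x_{k-1},x_k)$ with $x_0=\gamma x_n$. By~(\ref{B2}), letters $A_0(z)$ at the left end of a word may be replaced by letters $A_n(z\gamma)$ at the right end. So~(\ref{binom}) gives
\[
\Phi\Bigl(Q(\lambda)\prod f_k\Bigr)=\varphi\bigl(f_1(C_1)\cdots f_n(C_n)\bigr).
\]
Replacing $A_k$ by $C_k$ multiplies $\zeta_j^k$ by
\[
\frac{(s+\lambda)\zeta_j^{-1}+s-\lambda}{2s}=\frac{\lambda-\lambda_j}{-s-\lambda_j}.
\]
This proves~(\ref{eig}).

If $n\ge l^2$ and the forms $\varphi_{j_1\dots j_l}$ are not all zero, then $\Phi\ne0$. Indeed, let $k_i$ run over the $i$-th block of $l$ consecutive sites. The forms are then recovered from $\Phi$ by inverting a Vandermonde matrix in each variable.

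\subsection{An example with $n=2$}

Let $\gamma=1$ and $\Psi=f(x_1-x_2)$. Take $f\in\cP_{(2)}$ with $\theta=1$, or $f\in\cP_{(1,1)}$ with $\theta=-\kappa$. The second form of~(\ref{split}) gives the eigenvalue $1-4b_1+2b_1^2+2b_2$, where $b_1=(s-\lambda)/2s$ and $b_2=b_1(s-\lambda+\theta)/(2s+\theta)$. Thus
\[
Q(\lambda)\Psi=\frac{(4s+\theta)\lambda^2+\theta s^2}{2s^2(2s+\theta)}\,\Psi .
\]
The roots $\pm\lambda_1$ solve $\zeta_1^2=(2\lambda_1-\theta)/(2\lambda_1+\theta)$, in agreement with~(\ref{B1}) and~(\ref{B2}). In the unitary range they are imaginary for $\theta=1$ and real for $\theta=-\kappa$. The second case occurs only for $r\ge2$.

\section{Q-operator at $\lambda=\pm s$ and the local Hamiltonian}

In the next two sections $\gamma=1$, $n\ge2$ and $2s>(r-1)\kappa$. Let $H_{k|j}$ be the derivative of $G_{k|j}(a,2s)$ at $a=2s$. It multiplies the $\cP_m$-component in $x_k-x_j$ by
\[
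\psi_m=\sum_{i=1}^r\bigl[\psi(2s+m_i-(i-1)\kappa)-\psi(2s-(i-1)\kappa)\bigr],\qquad \psi=\Gamma'/\Gamma .
\]
The Hamiltonian density is the derivative of the $R$-operator at coinciding labels. By~(\ref{R}),
\[
R(s,-s|s+\epsilon,-s+\epsilon)=1+\epsilon H_{12}+O(\epsilon^2),\qquad H_{12}=H_{1|2}+H_{2|1}.
\]
Hence $H_{12}$ commutes with $\g$. By unitarity, $M_{2s}\otimes M_{2s}$ is generated by the translation invariant polynomials $f(x_1-x_2)$. On the submodule generated by $f\in\cP_m$ the density equals $2\psi_m$. The Hamiltonian of the periodic chain is $H=\sum_kH_{k-1,k}$.

Near $\lambda=-s$ use the second form of~(\ref{split}). At $\lambda=-s$ it returns $f(x'')$. To first order in $\lambda+s$ only one site is affected, and it is acted on about its left neighbour. Near $\lambda=s$ use the first form, which returns $f(x')$ at $\lambda=s$. To first order one argument is acted on about the next one. With $P\Psi=\Psi(x_n,x_1,\dots,x_{n-1})$ we obtain
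\[
Q(-s+\epsilon)=1-\epsilon\sum_kH_{k|k-1}+O(\epsilon^2),\qquad
Q(s+\epsilon)=P\Bigl(1+\epsilon\sum_kH_{k-1|k}\Bigr)+O(\epsilon^2).
\]
The operator relations of the $SL(2)$ chain therefore hold in every Hermitian type:
\begin{itemize}
\item $Q(-s)=1$ and $Q(s)=P$;
\item $H=Q(s)^{-1}Q'(s)-Q(-s)^{-1}Q'(-s)$.
\end{itemize}

Conjugating the kernel~(\ref{kernel}) gives $Q(\lambda)^\dagger=P^{-1}Q(-\bar\lambda)$. So the $Q(\lambda)$ are commuting normal operators, and they have a common orthogonal eigenbasis in each degree. The zeros $\lambda_j$ of every eigenvalue are symmetric under $\lambda\to-\bar\lambda$, and on the corresponding eigenvector
\begin{equation}\label{EP}
P=\prod_j\frac{\lambda_j-s}{\lambda_j+s},\qquad H=\sum_j\frac{2s}{s^2-\lambda_j^2}.
\end{equation}
These formulas do not assume completeness of the Bethe ansatz.

\section{Expansion at large $\lambda$ and duality}

The momentum representation $\bar\Psi$ of a polynomial $\Psi$ is defined by
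\[
\Psi(x)=\bar\Psi(\partial_z)\prod_kh(x_k,z_k)^{-2s}\Big|_{z=0}.
\]
By~(\ref{FK}), one gets $\bar\Psi$ by dividing the $\cP_m$-component in each variable by $(2s)_m$. In this representation $z\in\p^-$ acts on $\bar\Psi(y)$ as multiplication by $\langle y_1+\dots+y_n,z\rangle$.

Write $-\log h=\sum_{j\ge1}h_j$, where $h_j(x,z)$ has degree $j$ in each argument and $h_1=\langle x,z\rangle$. Replace $z$ by $z/\lambda$ in~(\ref{kernel}). The kernel becomes
\[
\exp\Bigl(\sum_k\langle x_{k-1}-x_k,z_k\rangle\Bigr)\,\exp\Bigl(\sum_{j\ge1}\lambda^{-j}E_j(x,z)\Bigr),
\]
where
\[
E_j=\sum_k\bigl[h_{j+1}(x_{k-1},z_k)-h_{j+1}(x_k,z_k)+s\,h_j(x_{k-1},z_k)+s\,h_j(x_k,z_k)\bigr].
\]
Expand the second exponential as $\sum_j\lambda^{-j}D_j(x,z)$. For $\Psi$ of degree $l$ we find
\begin{equation}\label{asym}
Q(\lambda)\Psi=\sum_{j=0}^l\lambda^{l-j}\,D_j(x,\partial_y)\bar\Psi(y)\Big|_{y_k=x_{k-1}-x_k}.
\end{equation}
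The operator $D_j$ has order at most $2j$ and does not depend on $l$. It is a polynomial in the nearest-neighbour sums $E_i$. This confirms, in all types, the differential form of the coefficients that was suggested in~\cite{D}.

The leading coefficient
\[
\cS\Psi=\bar\Psi(x_n-x_1,x_1-x_2,\dots,x_{n-1}-x_n)
\]
commutes with $Q$, with $H$ and with all transfer matrices. For $sl(2)$ it is Lipatov's duality operator.

Its kernel is exactly $\p^-\cH$. Indeed, $\cS\Psi=0$ means that $\bar\Psi$ vanishes on the subspace $\sum y_k=0$, that is, $\bar\Psi$ lies in the ideal generated by the components of $\sum y_k$. The orthogonal complement of $\p^-\cH$ is the space of translation invariant polynomials, and $Q$ preserves it. So $\cS$ is invertible there.

It follows that \emph{every eigenvalue of $Q$ on translation invariant polynomials of degree $l$ has exactly $l$ zeros}. It has the form~(\ref{eig}), and the eigenvalue of the duality operator is $(-1)^l\prod_j(s+\lambda_j)^{-1}$.

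\section{Conclusions}

The explicit Q-operator of the $SL(2)$ chain extends to all Hermitian Lie algebras, together with its relations to the Hamiltonian and to the duality. Formula~(\ref{Q}) covers unequal sites and an arbitrary Cartan twist. Equation~(\ref{Bax}) is the corresponding Baxter equation.

Three questions remain. We have constructed only the Q-operator of the distinguished node, which is the one that determines energy and momentum. The formula has poles at nonregular spins, so finite-dimensional quantum spaces and singleton representations need a separate treatment. Finally, we have not proved that the Bethe covectors of Section 3.5 are complete.

\appendix
\section{Appendix: proof of the determinant identity}

We prove~(\ref{det}). The idea is to write $\bt$ as a sum of $N$ terms, each of which has rank one in the labels $(\lambda,\mu)$. For classical $\g$ such a decomposition was obtained from BGG-type resolutions in~\cite{FKT}. The argument below works in all types and for any quantum space.

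In the traces of the first two steps, $\gamma$ acts by the true weights. On $M_{-p}$ this is $\gamma^{p\omega}$ times the action used in the text.

\emph{Traces of elements of $U(\g)$.} For every $Z\in U(\g)$ there is a differential operator $L_Z$ in $\gamma$, with rational coefficients, such that $\tr(\gamma Z)=L_Z\tr(\gamma)$ on each $F_p$ and, as formal series, on each $M_\nu$. This is Harish-Chandra's radial part. For $Z$ in the enveloping algebra of the Cartan subalgebra it is clear. For a root vector $e_\beta$, cyclicity gives
\[
(1-\gamma^\beta)\tr(\gamma e_\beta Z')=-\gamma^\beta\tr(\gamma[e_\beta,Z']).
\]
The general case follows by induction on the degree of $Z$.

\emph{Decomposition.} In Weyl's character formula, sum first over the Weyl group of $\mathfrak k$. With the notation~(\ref{chi}) this gives
\begin{equation}\label{weyl}
\tr_{F_p}\gamma=\sum_{\varpi\in W\omega}\gamma^{p\varpi}\chi_\varpi,\qquad \tr_{M_{-p}}\gamma=\gamma^{p\omega}\chi_\omega .
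\end{equation}
The second formula holds for all complex $p$. The first sum vanishes at $p=-1$, because $\rho-\omega$ is fixed by a simple reflection; here $\rho$ is the half-sum of the positive roots.

Each coefficient of $\cR$ is a finite sum of tensors. Their second factors act on $M(\lambda,\mu)$ as elements of $U(\g)$ that depend polynomially on $\lambda+\mu$. Applying the operators $L_Z$ to~(\ref{weyl}), we obtain, for $p=\mu-\lambda\ge-1$,
\begin{equation}\label{dec}
\gamma^{p\omega}\,\bt(\lambda,\mu)=\sum_{\varpi\in W\omega}\gamma^{p\varpi}\,\bt_\varpi(\lambda,\mu),\qquad \bt_\omega=\bt_+ .
\end{equation}
Here $\bt(\lambda,\lambda-1)=0$. The coefficients of $\bt_\varpi$ lie in $Y$, are polynomial in $\lambda,\mu$, and are rational in $\gamma$. For generic $\gamma$ the sequences $p^j\gamma^{p\varpi}$ are linearly independent, so the decomposition~(\ref{dec}) is unique.

\emph{Each term has rank one.} The simply connected group of $\g$ acts on $Y$ by automorphisms, and $\cR$ is invariant under the diagonal action. A representative of $w\in W$ therefore takes the left side of~(\ref{dec}) at the twist $\gamma$ to the same expression at the twist $w\gamma$. By uniqueness, it takes $\bt_\omega$ at $\gamma$ to $\bt_{w\omega}$ at $w\gamma$. Hence every $\bt_\varpi$ satisfies the exchange relation~(\ref{exch}).

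The operators $\bt(\lambda,\mu)$ commute with each other. For generic labels this follows from $F_p\otimes F_{p'}\simeq F_{p'}\otimes F_p$, and for all labels it follows by polynomiality. Linear independence in $p$ and in $p'$ then shows that all the $\bt_\varpi(\lambda,\mu)$ commute.

Thus $[\bt(\lambda+i_a,\lambda+j_b)]$ is a sum of $N$ matrices
\[
\bigl[q_\varpi^{\,j_b-i_a}\,\bt_\varpi(\lambda+i_a,\lambda+j_b)\bigr]
\]
over a commutative ring, and each of them has vanishing $2\times2$ minors. Expand the determinant of size $N+1$ multilinearly in its columns. In every term two columns come from the same summand, so the term vanishes by Laplace expansion along these two columns. The determinant is zero.

\emph{Normalization.} Apply this identity to $\cH$ and use~(\ref{univ}). The relation~(\ref{exch}) for $\varrho$ gives
\[
\varrho(\lambda,\mu)=\varrho(\lambda,0)\,\varrho(0,\mu)/\varrho(0,0),
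\]
so these scalars factor out of the rows and columns. It follows that $\det[t(\lambda+\tau+i_a,\lambda+\tau+j_b)]$ vanishes as a series in $\tau^{-1}$. It is rational on each degree, so it vanishes identically. This proves~(\ref{det}) for generic $\gamma$. The entries are polynomial in the twist matrix, so~(\ref{det}) holds for all $\gamma$.

\begin{thebibliography}{99}
\bibitem{B} R.~J.~Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.
\bibitem{D} S.~\'E.~Derkachov, Baxter's Q-operator for the homogeneous XXX spin chain, J.~Phys.~A {\bf 32} (1999) 5299.
\bibitem{PG} V.~Pasquier and M.~Gaudin, J.~Phys.~A {\bf 25} (1992) 5243.
\bibitem{L} L.~N.~Lipatov, Nucl.~Phys.~B {\bf 548} (1999) 328.
\bibitem{D2} S.~\'E.~Derkachov, Factorization of the R-matrix.~I, arXiv:math/0503396; Factorization of R-matrix and Baxter's Q-operator, arXiv:math/0507252.
\bibitem{DM} S.~\'E.~Derkachov and A.~N.~Manashov, Factorization of the transfer matrices for the quantum $s\ell(2)$ spin chains and Baxter equation, arXiv:nlin/0512047.
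\bibitem{DM2} S.~\'E.~Derkachov and A.~N.~Manashov, arXiv:nlin/0612003; arXiv:0809.2050.
\bibitem{FLMS} R.~Frassek, T.~\L ukowski, C.~Meneghelli and M.~Staudacher, arXiv:1112.3600.
\bibitem{FMM} R.~Frassek, C.~Marboe and D.~Meidinger, Evaluation of the operatorial Q-system for non-compact super spin chains, arXiv:1706.02320.
\bibitem{FH} E.~Frenkel and D.~Hernandez, Duke Math.~J. {\bf 164} (2015) 2407.
\bibitem{FKT} R.~Frassek, I.~Karpov and A.~Tsymbaliuk, Transfer matrices of rational spin chains via novel BGG-type resolutions, arXiv:2112.12065.
\bibitem{CGY} K.~Costello, D.~Gaiotto and J.~Yagi, Q-operators are 't~Hooft lines, arXiv:2103.01835.
\bibitem{KMMO} A.~Kuniba, V.~V.~Mangazeev, S.~Maruyama and M.~Okado, Stochastic $R$ matrix for $U_q(A_n^{(1)})$, arXiv:1604.08304.
\bibitem{CFG} F.~Casini, R.~Frassek and C.~Giardin\`a, The boundary-driven multispecies harmonic process, arXiv:2607.26262.
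\bibitem{CDI} D.~Chicherin, S.~Derkachov and A.~P.~Isaev, Conformal algebra: R-matrix and star-triangle relation, arXiv:1206.4150.
\bibitem{FK1} J.~Faraut and A.~Kor\'anyi, J.~Funct.~Anal. {\bf 88} (1990) 64.
\bibitem{FK2} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\bibitem{Dr} V.~G.~Drinfeld, Hopf algebras and the quantum Yang--Baxter equation, Soviet Math.~Dokl. {\bf 32} (1985) 254.
\bibitem{CP} V.~Chari and A.~Pressley, \emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.
\bibitem{GTW} S.~Gautam, V.~Toledano Laredo and C.~Wendlandt, The meromorphic R-matrix of the Yangian, arXiv:1907.03525.
\bibitem{M} N.~J.~MacKay, Rational R-matrices in irreducible representations, J.~Phys.~A {\bf 24} (1991) 4017.
\bibitem{FZ} G.~Felder and H.~Zhang, Baxter operators and asymptotic representations, arXiv:1611.00628.
\bibitem{Po} A.~M.~Povolotsky, On integrability of zero-range chipping models with factorized steady state, arXiv:1308.3250.
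\end{thebibliography}

\end{document}
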